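\documentclass[12pt]{elsart}
\usepackage{amsfonts,amsmath}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}
\begin{frontmatter}

\title{Nonlinear wall modes and the number of steady states at the onset of
Taylor vortices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Taylor vortices appear abruptly in a long apparatus, although the end plates
force the flow strongly. Rucklidge and Champneys accounted for this with a
Swift--Hohenberg model on an interval of length~$L$, using linear theory for
the onset and numerical continuation for the anomalous modes. However, the
wall mode is never small. Here we treat the same model rigorously, with its
nonlinearity and its order one forcing intact. The critical wall mode is
unique and decays algebraically, and anomalous modes are excluded from a
neighbourhood of onset that does not shrink as $L$ grows. When the driving
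parameter $\mu$ is $O(L^{-2})$, and away from explicit fold curves, we find
all the steady states and their stability. The central amplitude is
$O(L^{-1})$, with a coefficient given by elliptic integrals in which the
forcing enters only through a phase. The linear divergence at $\mu L^2=4\pi^2$
marks no bifurcation. Instead, as $L\to\infty$ the steady state stays unique
up to $\mu L^2=32(2m_*-1)K(m_*)^2\approx112.4$, where $K(m_*)=2E(m_*)$, and
this constant is sharp.
\end{abstract}

\end{frontmatter}

\section{Introduction}

Taylor's prediction of the rotation rate at which Couette flow gives way to
vortices~\cite{Ta} was made for cylinders without ends. In a real apparatus
the end plates drive cells at every speed. Benjamin~\cite{Be} showed that this
disconnects the bifurcation, and that the preferred number of cells changes
with length through a cusp. Schaeffer~\cite{Sc} and Hall~\cite{Ha} analysed
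such exchanges by making the end effects artificially weak. The true effects
are not weak: anomalous modes, whose end cells turn the wrong way, are seen
only far above onset~\cite{BM}. Even so, the flow in the middle of a long
apparatus changes quickly at Taylor's value.

Rucklidge and Champneys~\cite{RC} reconciled these observations in a
Swift--Hohenberg model with order one boundary forcing. They showed that the
solution of the linearised model reaches the centre as the driving parameter
$\mu$ approaches zero, and took its divergence at $\mu\sim4\pi^2/L^2$ to stand
for onset. Their evidence that anomalous modes stay away from $\mu=0$ was
numerical. This leaves open how large the nonlinear solution is near onset, how
many solutions there are, and which are stable. Our purpose is to answer these
questions for their model, with proofs.

The paper is arranged as follows. Section~2 sets out the model and bounds all
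its steady states. In section~3 we prove an energy inequality which shows that
the wall mode is unique and excludes anomalous modes. This is the step at which
no small parameter is available. The closest rigorous theory is that of
Morrissey and Scheel~\cite{MS}, who build steady states on long intervals at a
fixed distance above onset, assuming that transverse boundary layers exist.
Such layers were constructed for a small jump in the parameter in~\cite{SW},
and their dynamics is studied in a phase approximation in~\cite{DEFS}. In
contrast, we work at onset, where the layers do not decay exponentially, and we
assume nothing about them.

Section~4 shows that the envelope of every steady state approaches a solution
of the Ginzburg--Landau equation that is infinite at the walls. Envelopes that
are large or singular at the walls have long been used
formally~\cite{StW,PR,GD}. So have envelopes with a winding phase~\cite{CDHS},
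and the effect of forcing on the band of wavenumbers is discussed
in~\cite{Za,HKR}. We claim only the justification of this picture. In
section~5 we classify the singular envelopes and deduce the exact number of
steady states; we know of no earlier result of this kind for strong forcing.
Section~6 gives our conclusions.

\section{Swift--Hohenberg model}

Write $\Lambda=1+\partial_x^2$ and $\ell=L/2$. The model is
\begin{equation}
U_t=\mu U-\Lambda^2U-U^3-UU_x,\qquad U(\pm\ell)=0,\quad U_x(\pm\ell)=-h,
\label{SH}
\end{equation}
where $U_x$ plays the part of the radial velocity. The case in~\cite{RC} is
$h=1$, and we fix any $h$ with $0<h\le1$. The equation is not variational. It
has the symmetry $(U,x)\to(-U,-x)$, but we do not assume that solutions are
odd. A steady state is called nondegenerate if zero is not an eigenvalue of its
linearisation, and stable if every temporal growth rate $s$ has $\Re s<0$.

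With $P=\Lambda U$, steady states satisfy
\begin{equation}
\Lambda P=\mu U-U^3-UU'.
\label{steady}
\end{equation}
Let $y$ be the distance to the nearest wall. By symmetry it is enough to
discuss the left wall, where $y=x+\ell$. A \emph{wall mode} is a solution
of~(\ref{steady}) on $0\le y<\infty$ with $U(0)=0$ and $U'(0)=-h$. The bounds
below include this case, with $\ell=\infty$. Constants $C,c>0$ do not depend on
$\ell$ or on the solution, $\mu$ lies in a bounded subset of $(-\infty,1]$, and
$\mu_+=\max(\mu,0)$.

If $v$ vanishes at the wall and decays away from it, then
\begin{equation}
\int\left(P\Lambda v-\mu Uv+U^3v-\tfrac12U^2v'\right)=-(Pv')|_{y=0}.
\label{test}
\end{equation}
For a weight $w$ supported away from the walls, take $v=wU$ and use
$2PU'=(U^2+U'^2)'$ to get
\begin{equation}
\int w(P^2+U^4-\mu U^2)
=\int\left(2w''(U^2-UP)+\tfrac12w''''U^2+\tfrac13w'U^3\right).
\label{local}
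\end{equation}
Let $w$ be the eighth power of a cut-off on a scale $r$, with
$1\le r\le\mu_+^{-1/2}$. Young's inequality then gives
\begin{equation}
\int w(P^2+U^4+|\mu|U^2)\le Cr^{-3},
\label{KO}
\end{equation}
an estimate of Keller--Osserman type~\cite{KO}. If instead $w=1$ next to a wall
and $r$ is fixed, (\ref{local}) acquires the term $hP|_{y=0}$. This is absorbed
in the same way, after using~(\ref{test}) with a fixed $v$. Hence $U$ is
bounded in $H^2$ near the wall, and (\ref{steady}) bounds its higher
derivatives.

To obtain pointwise bounds, define for real $f$
\[
z_f=(f'+if)e^{-ix},\qquad\text{so that}\quad
f=\Im(z_fe^{ix}),\quad z_f'=(\Lambda f)e^{-ix}.
\]
On an interval $I$ of length at least one, with $I'$ denoting subintervals,
\begin{align}
\sup_I|z_f|&\le C\Big(\frac1{|I|}\int_If^2\Big)^{1/2}
 +C\sup_{I'}\Big|\int_{I'}(\Lambda f)e^{-ix}\Big|,\label{T1}\\
\Big|\int_{I'}(fg)'e^{-ix}\Big|&\le C\sup_I|z_fz_g|
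 +C\int_I\big(|z_f\Lambda g|+|z_g\Lambda f|\big).\label{T2}
\end{align}
The first holds because its last term bounds the oscillation of $z_f$. For the
second, express the integrand through $z_f$, $z_g$ and their conjugates. Only
odd powers of $e^{ix}$ occur, so we can integrate by parts.

Applying (\ref{KO}) and (\ref{T1}) with $r=\min(y/2,\mu_+^{-1/2})$ gives
\begin{equation}
|U|+|U'|\le C\big((1+y)^{-1}+\sqrt{\mu_+}\big).
\label{B1}
\end{equation}
For any fixed $C_0$ we also have
\begin{align}
\int_{r\le y\le2r}(P^2+P'^2+P''^2+|\mu|U^2)&\le Cr^{-3}
 &&(\mu\le C_0\ell^{-2},\ r\ge1),\label{B2}\\
|P|+|P'|&\le C(1+y)^{-2}&&(|\mu|\le C_0\ell^{-2}).\label{B3}
\end{align}
Here (\ref{B2}) follows from (\ref{KO}), (\ref{steady}) and interpolation, and
(\ref{B3}) from (\ref{T1}) with $f=P$, using (\ref{T2}) for the term $UU'$.

Finally, subtract from $U$ a function carrying the boundary data, and invert
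$\Lambda^2+1$. This gives a compact fixed point problem in $H^2_0$. Our bounds
persist along a homotopy to $(\mu,h)=(-1,0)$, where the only solution is $U=0$
and has index one. So \emph{the total Leray--Schauder degree of the steady
states is one}. In particular they exist, and letting $\ell\to\infty$ yields a
wall mode.

\section{Energy analysis: wall modes and anomalous modes}

We first need explicit bounds for a wall mode with $\nu=-\mu\in[0,\frac1{10}]$.
The integrations by parts are justified by (\ref{B1}) and~(\ref{B2}). Taking
$v=U$ in~(\ref{test}) gives
\[
\mathcal E:=\int(P^2+\nu U^2+U^4)=hP(0).
\]
Now take $v=-he^{-y/2}\sin y$, for which
\[
\int(\Lambda v)^2=\tfrac{21}{40}h^2,\qquad \int v^2=\tfrac25h^2,\qquad
\int(v^2-\tfrac12v')^2=\tfrac3{40}h^4+\tfrac18h^2.
\]
Since $U^3v-\frac12U^2v'\le\frac12U^4+(v^2-\frac12v')^2$, we find
\begin{equation}
\mathcal E\le\left(\tfrac{21}{40}+\tfrac1{25}+\tfrac25\right)h^2<h^2,
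\qquad 0\le P(0)\le1.
\label{En}
\end{equation}
Let $M=\sup|U|$. For $w=1$ or $w=y$,
\begin{equation}
\int wU^2U'^2=\tfrac13\int w(U^4-U^3P)
\le\int w\left(\tfrac12U^4+\tfrac16M^2P^2\right).
\label{UU}
\end{equation}
Together with $M^4\le2\int|U^3U'|$ and (\ref{En}), this gives
$M^8\le\max(2,\frac23M^2)$. Therefore $M^2\le2^{1/4}<\frac65$.

Next, write $[f]=\int yf\,dy$, $p=[P^2+\nu U^2]$ and $u=[U^4]$. The choice
$v=yU$ in~(\ref{test}) gives the identity
\[
p+u=h^2+\tfrac13\int U^3.
\]
By variation of constants and~(\ref{En}),
\[
U(y)=-h\sin y+\int_0^y\sin(y-t)P(t)\,dt
\le-h\sin y+h\Big(\int_0^y\sin^2t\,dt\Big)^{1/2}.
\]
On $[0,\frac85]$ the function $\sin^2y-\int_0^y\sin^2t\,dt$ rises from zero and
then falls to a positive value, so $U\le0$ there. On the remaining range
H\"older's inequality gives
\[
\tfrac13\int U^3\le\tfrac13\left(\tfrac{25}{128}\right)^{1/4}u^{3/4}
\le\tfrac29u^{3/4}\le\tfrac1{18}(3u+1).
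\]
We also have $[PU]=[U^2-U'^2]$ and, from~(\ref{steady}),
\[
[P'^2]=\tfrac12P(0)^2+[P^2+\nu PU+PU^3+PUU'].
\]
Use $PU^3\le\frac12U^4+\frac35P^2$ and $PUU'\le\frac12(P^2+U^2U'^2)$.
Altogether,
\begin{equation}
p+\tfrac56u\le\tfrac{19}{18},\qquad
[U^2U'^2]\le\tfrac12u+\tfrac15p,\qquad
[P'^2]\le\tfrac12+\tfrac{11}5p+\tfrac34u.
\label{pu}
\end{equation}

Now let $U$ and $V$ be two solutions, possibly equal, and put
$S=\frac12(U+V)$ and $\Delta=U-V$. Whenever we deal with such a pair, $P$ means
$\Lambda S$. For wall modes, (\ref{pu}) holds for $S$ with $p$ and $u$ replaced
by their means over $U$ and $V$. This follows from convexity and from
(\ref{UU}), which did not use the differential equation. Consequently
\begin{equation}
\mathcal K:=[\,0.16\,S^4+0.05\,S^2S'^2+0.18\,P^2+0.02\,P'^2\,]<0.27,
\qquad |S|<2,
\label{K}
\end{equation}
because
$\mathcal K\le0.01+0.2u+0.234p\le0.01+0.24\cdot\frac{19}{18}<0.264$.

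The bounds (\ref{K}) also hold on each half of a finite interval, if
$-\frac1{10}\le\mu\le C_0\ell^{-2}$ and $\ell$ is large. Indeed, any sequence
of such solutions with $\ell\to\infty$ has a subsequence converging near the
wall to a wall mode, and the contribution of $y>r$ to $\mathcal K$ is
$O(r^{-2})$ by (\ref{B1}) and~(\ref{B2}).

These bounds control the operator
\[
\mathcal LW=\Lambda^2W-\mu W+(3S^2+\tfrac14\Delta^2)W+(SW)',
\]
with $W=W'=0$ at the walls. Note that $\mathcal L\Delta=0$, and that
$-\mathcal L$ is the linearisation of~(\ref{SH}) when $U=V$. Let $W$ be real,
and a multiple of $\Delta$ if $\Delta\ne0$. With $R=\Lambda W$,
\[
\int W\mathcal LW=\int\left(R^2+(3S^2+\tfrac14\Delta^2-\mu)W^2\right)
+\mathcal T,\qquad \mathcal T=-\int SWW'.
\]
The difficulty is that $\mathcal T=\frac12\int S'W^2$ is linear in $S$, so it
cannot be absorbed pointwise in $3S^2W^2$. We exploit its oscillation through
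the identity
\[
(fW'^2-f'WW'-fW^2)'=R(2fW'-f'W)-(3f+\Lambda f)WW'.
\]
Choose $f=S-\frac13P$, so that $3f+\Lambda f=3S-\frac13\Lambda^2S$, and use
$\Lambda^2S=\mu S-S^3-SS'-\frac34S\Delta^2-\frac14\Delta\Delta'$. With
$D=2SW'-S'W$ the result is
\begin{align}
(1-\tfrac\mu9)\mathcal T&=\mathcal T_0
 +\int\Delta^2\left(\tfrac1{12}SWW'+\tfrac1{36}W'^2\right)
 \ge\mathcal T_0-\tfrac14\int\Delta^2W^2,\label{TT}\\
\mathcal T_0&=\int\left(-\tfrac13RD+\tfrac19R(2PW'-P'W)
 +\tfrac19(S^3+SS')WW'\right),\nonumber
\end{align}
where the inequality uses $|S|<2$.

Let $I_1,\dots,I_5$ be the integrals of
\[
S^2W^2,\quad S^2W'^2,\quad S'^2W^2,\quad SS'WW',\quad S'^2W'^2,
\]
and $G_1,\dots,G_4$ those of $S^2WR$, $SPW^2$, $SPW'^2$ and $SS'W'R$.
Integrating the derivatives of $S^2WW'$, $SS'W^2$ and $SS'W'^2$ gives
\[
I_2=I_1-2I_4-G_1,\quad I_3=I_1-2I_4-G_2,\quad I_5=I_1-G_1-G_3-2G_4.
\]
Hence $\int D^2=5I_1-14I_4-4G_1-G_2$. Also, since
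$-G_3\le\frac14I_2+\int P^2W'^2$,
\[
0\ge I_5-\tfrac54I_1+\tfrac12I_4+\tfrac54G_1+2G_4-\int P^2W'^2.
\]
Use $\frac13RD\le\frac12R^2+\frac1{18}D^2$ in $\mathcal T_0$, and add one tenth
of the last inequality:
\begin{align*}
\mathcal T_0\ge{}&-\tfrac12\int R^2-\tfrac{29}{72}I_1
 +\left(\tfrac{169}{180}I_4+\tfrac1{10}I_5\right)\\
&-\tfrac1{10}\int P^2W'^2+\tfrac1{18}\int SW(PW+2S^2W')\\
&+\int R\left(\tfrac{25}{72}S^2W+\tfrac15SS'W'\right)
 +\tfrac19\int R(2PW'-P'W).
\end{align*}
As $I_4^2\le I_1I_5$, the bracket in the first line is at least $-2.21\,I_1$.
Recall that $W^2+W'^2=|z_W|^2$. The last term of the second line is at least
$-\frac13I_1-\frac1{432}\int(P^2+4S^4)|z_W|^2$. Since
$\frac{29}{72}+2.21+\frac13<3$,
\[
\mathcal T_0+3I_1\ge-\tfrac12\int R^2-\int(f_1+f_2)|Rz_W|-\int f_3|z_W|^2,
\]
where the $f_j\ge0$ are given by
\[
f_1^2=\left(\tfrac{25}{72}\right)^2S^4+\frac{S^2S'^2}{25},\quad
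f_2^2=\frac{4P^2+P'^2}{81},\quad f_3=\frac{P^2}{10}+\frac{P^2+4S^4}{432}.
\]

On each half of the interval, or on the half-line, $|z_W|^2\le y\int_0^yR^2$.
Thus $\int f_3|z_W|^2\le[f_3]\int R^2$, and for any $k>0$
\begin{align*}
\int f|Rz_W|&\le[f^2]^{1/2}\Big(\int R(y)^2\int_0^yR^2\Big)^{1/2}\\
&=\Big(\frac{[f^2]}2\Big)^{1/2}\int R^2\le\Big(k+\frac{[f^2]}{8k}\Big)\int R^2.
\end{align*}
Take $k=\frac1{10}$ for $f_1$ and $k=\frac1{12}$ for $f_2$. Comparing
coefficients shows that $[\frac54f_1^2+\frac32f_2^2+f_3]\le\mathcal K$.
Moreover $\frac12+\frac1{10}+\frac1{12}+0.27<\frac{24}{25}$. So (\ref{TT})
becomes
\[
(1-\tfrac\mu9)\mathcal T\ge-\tfrac{24}{25}\int R^2
-\int(3S^2+\tfrac14\Delta^2)W^2.
\]
The factor $1-\mu/9$ may be dropped if $\mu\le0$. If $\mu>0$ we use
$|\mathcal T|\le C\int W^2$. We arrive at the inequality on which the paper
rests:
\begin{equation}
\int W\mathcal LW\ge\tfrac1{25}\int(\Lambda W)^2-C\mu_+\int W^2.
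\label{key}
\end{equation}

For $-\frac1{10}\le\mu\le0$, taking $W=\Delta$ shows that $U=V$. Applying
(\ref{key}) to the real and imaginary parts of an eigenfunction gives
stability. For $\mu<-\frac1{10}$ both conclusions follow by Fourier
transformation, because $3S^2W^2-SWW'\ge-\frac1{12}W'^2$ and
$(1-k^2)^2-\frac1{12}k^2+\frac1{10}>0$.

Finally, suppose that $\mu\to0$ and $L\to\infty$ at unrelated rates. Every
limit of steady states near a wall is a wall mode at $\mu=0$, of which there is
only one. Far from the walls both are small, by~(\ref{B1}). This proves our
first result.

\begin{quote}\itshape
At $\mu=0$ there is exactly one wall mode $U_0$. For large $L$ and all
$\mu\le0$, (\ref{SH}) has exactly one steady state, and it is stable. For each
$\delta>0$ there are $\mu_0>0$ and $L_0$ such that, if $|\mu|\le\mu_0$ and
$L\ge L_0$, every steady state satisfies
\begin{equation}
\big\|U(x)-U_0(\ell+x)+U_0(\ell-x)\big\|_{C^1[-\ell,\ell]}<\delta.
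\label{noanom}
\end{equation}
\end{quote}

All these states therefore have the same cells next to the walls. No anomalous
mode, stable or unstable, comes within $\mu_0$ of onset, however long the
domain.

\section{Envelope analysis: 1:1 resonance and blow-up at the walls}

From now on
\[
\mu=\frac{4\lambda}{\ell^2}=\frac{16\lambda}{L^2},
\]
with $\lambda$ bounded. At $\mu=0$, equation (\ref{steady}) has a reversible
1:1 resonance~\cite{IP,RC}, and we need the first terms of its normal form.
Put
\[
\alpha=U'+iU,\qquad \beta=P'+iP-\tfrac14\alpha^2-\tfrac1{12}\bar\alpha^2.
\]
Then $U=\Im\alpha$, $P=\Im(\beta+\frac16\alpha^2)$ and
\[
\alpha'=i\alpha+P,\qquad
\beta'=i\beta+\mu U-U^3-\left(\tfrac12\alpha+\tfrac16\bar\alpha\right)P.
\]
Give $\alpha$ weight one, and $\beta$ and $\mu$ weight two. The resonant term of
weight two in the first equation is $\beta/2i$. Those of weight three in the
second add up to $(\mu-(\frac34+\frac1{36})|\alpha|^2)\alpha/2i$. The other
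terms of these weights are removed by adding a polynomial of weight two to
$\alpha$ and one of weight three to $\beta$. Call the results $\tilde\alpha$
and $\tilde\beta$, and set
\[
\gamma=\sqrt{72/7},\qquad \mathcal A=\frac{\tilde\alpha e^{-ix}}\gamma,\qquad
\mathcal B=\frac{\tilde\beta e^{-ix}}{2i\gamma}.
\]
Let $\epsilon=(|\mathcal A|^4+|\mathcal B|^2+\ell^{-4})^{1/4}$. Beyond a fixed
distance $y_0$ from the walls, $\epsilon$ is comparable to
$|\alpha|+|\beta|^{1/2}+\ell^{-1}$, and $\epsilon\le C/y$ by (\ref{B1})
and~(\ref{B3}). There
\begin{equation}
\mathcal A'=\mathcal B+O(\epsilon^3),\qquad
\mathcal B'=\left(2|\mathcal A|^2-\tfrac14\mu\right)\mathcal A+O(\epsilon^4).
\label{NF}
\end{equation}
The remainders are $e^{-ix}$ times polynomials whose terms have weight at least
three and four respectively.

We now follow $\mathcal A$ away from the left wall. By (\ref{NF}),
$|(1/\epsilon)'|\le C$. Also $\epsilon(y_0)\ge c$, since $U$ is close to the
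nonzero solution $U_0$. Hence $\epsilon\ge c/y$. The quantities
\[
\mathcal J=\Im(\bar{\mathcal A}\mathcal B),\qquad
\mathcal H=|\mathcal B|^2-|\mathcal A|^4+\tfrac14\mu|\mathcal A|^2
\]
have derivatives $O(y^{-5})$ and $O(y^{-6})$. Integrating from the centre gives
\begin{equation}
\mathcal J=O(y^{-4}+\ell^{-3}),\qquad
|\mathcal B|^2-|\mathcal A|^4=O(y^{-5}+\ell^{-2}y^{-2}).
\label{JH}
\end{equation}
So there are fixed $y_1$ and $\delta_1>0$ such that, for
$y_1\le y\le\delta_1\ell$,
\begin{equation}
|\mathcal A|\ge\frac cy,\qquad
(\arg\mathcal A)'=\frac{\mathcal J}{|\mathcal A|^2}+O(y^{-2})
=O(y^{-2}+y^2\ell^{-3}).
\label{lock}
\end{equation}
For $U_0$ itself, $\ell=\infty$ and the phase converges. Moreover (\ref{JH})
gives $|(1/|\mathcal A|)'|\to1$. Thus there is a constant $\theta=\theta(h)$
with
\begin{equation}
U_0'+iU_0=\frac{\gamma+o(1)}{y}\,e^{i(y+\theta)}\qquad(y\to\infty).
\label{tail}
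\end{equation}

Define the envelope of a steady state, and the phase set by the length, by
\[
A_U(X)=\frac\ell\gamma\,z_U(\ell X),\qquad \phi=-\ell-\theta\pmod{2\pi}.
\]
Take any sequence of steady states along which $\ell\to\infty$ and
$(\lambda,\phi)$ converges. By (\ref{NF}), a subsequence of the envelopes
converges locally uniformly on $-1<X<1$, and the limit satisfies
\begin{equation}
A''+\lambda A=2|A|^2A,\qquad
|A|\to\infty,\quad \frac A{|A|}\to e^{\pm i\phi}\quad\text{as }X\to\pm1.
\label{GL}
\end{equation}
To check the condition at $X=-1$, integrate (\ref{lock}) from a fixed large $y$
to $\ell(1+X)$. Let $\ell\to\infty$ and then $y\to\infty$, using (\ref{tail}).
This gives $|A|\ge c/(1+X)$ and $\arg A=-\phi+O((1+X)^3)$.

We must also pass to the limit in the linearisation. For a solution $A$
of~(\ref{GL}), let
\[
\mathcal MB=-B''-\lambda B+4|A|^2B+2A^2\bar B.
\]
As $|A|\le C/(1-|X|)$, Hardy's inequality shows that $\mathcal M$ is
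self-adjoint for the real $L^2$ inner product, with form domain $H^1_0(-1,1)$
and discrete spectrum. We call $A$ nondegenerate if $\mathcal M$ is invertible,
and stable if $\mathcal M$ is positive definite.

Suppose the envelopes of two sequences $U$ and $V$ converge to the same $A$,
and that $\mathcal LW=-sW$ with $\int|W|^2=1/\ell$. We allow two cases: either
$U\neq V$, $s=0$ and $W$ is a real multiple of $U-V$, or else $U=V$ and
$\Re s\ge0$. By~(\ref{key}),
\[
\int|R|^2=O(\ell^{-3}),\qquad \Re s=O(\ell^{-2}).
\]
With $\omega=\Im(W'\bar W)$ we have $\omega'=\Im(R\bar W)$, and
\[
-\frac{\Im s}\ell=\int S\omega=\int(P\omega+S'\omega')=O\Big(\int|R|^2\Big),
\]
by (\ref{B1}), (\ref{B3}) and Hardy's inequality. So we may assume that
$s\ell^2/4\to\sigma$.

Write $W=W_1+iW_2$. The functions $\ell z_{W_j}(\ell X)/\gamma$ are bounded in
$H^1_0$. Along a subsequence they converge uniformly to limits $B_j\in H^1_0$,
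which by the normalisation are not both zero. On compact ranges of $X$,
(\ref{T1}) and (\ref{T2}) give $R,R'=O(\ell^{-2})$. Thus $(W,R)$ obeys there
the same bounds as $(U,P)$.

In the first case take the divided difference of (\ref{NF}) between $U$ and
$V$, and in the second its derivative in the direction $W_j$. The remainders
keep their orders, being polynomials. The term $sW$ adds
$-(sW)_je^{-ix}/2i\gamma$ to the equation for $\mathcal B$, up to errors of
those same orders, and its oscillating part averages to zero. In the limit,
\[
\mathcal MB_1=-(\Re\sigma)B_1+(\Im\sigma)B_2,\qquad
\mathcal MB_2=-(\Im\sigma)B_1-(\Re\sigma)B_2.
\]
By self-adjointness $\sigma$ is real, and $-\sigma\le0$ is an eigenvalue of
$\mathcal M$. It is zero if $s=0$. We have therefore shown the following.

\begin{quote}\itshape
If $A$ is nondegenerate, two sequences of steady states (at the same parameter
values) whose envelopes tend to $A$ eventually coincide and are nondegenerate.
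If $A$ is stable, they are eventually stable.
\end{quote}

\section{Steady-state bifurcation analysis}

It remains to solve (\ref{GL}) and to show that each solution is realised. Let
$\rho=|A|^2$. The quantities $J=\Im(\bar AA')$ and
$H=|A'|^2+\lambda\rho-\rho^2$ are constant, and
\[
\rho'^2=4F(\rho),\qquad \rho''=2F'(\rho),\qquad
F(\rho)=\rho^3-\lambda\rho^2+H\rho-J^2.
\]
Now $\rho$ is symmetric about any critical point, so its only critical point is
$X=0$. It follows that $A(-X)$ is a constant multiple of $\bar A(X)$, and the
boundary conditions force the constant to be one. Hence
\[
A(-X)=\bar A(X),\qquad A(0)=a,\quad A'(0)=ib,
\]
with $a,b$ real, $J=ab$ and $H=b^2+a^2(\lambda-a^2)$.

Putting $\rho=a^2+t^2$ gives
\[
t'^2=t^4+(3a^2-\lambda)t^2+(b^2+2a^4-\lambda a^2).
\]
Blow-up requires this quartic to be positive, so it has the form
$t^4+2(1-2m)\kappa t^2+\kappa^2$ with $\kappa>0$ and $m<1$. Let $K$ and $E$ be
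the complete elliptic integrals with parameter $m$. The substitution
$t=\sqrt\kappa\tan(\vartheta/2)$ shows that blow-up occurs at
$X_0=K/\sqrt\kappa$. So $X_0=1$ exactly when
\begin{equation}
3a^2-\lambda=2(1-2m)K^2,\qquad b^2=K^4-a^2(2a^2-\lambda).
\label{curve}
\end{equation}
Since $X_0$ has negative derivative with respect to each of the two
coefficients of the quartic, $m$ and $K$ are smooth decreasing functions of
$a^2$. Then $b^2$ is positive while $2a^2\le\lambda$, and afterwards decreases
through one simple zero. Thus (\ref{curve}) is a smooth closed curve
$\Gamma_\lambda$ in the $(a,b)$ plane, and we must count how often $\phi$ takes
each value on it.

The maps $(a,b)\to(a,-b)$ and $(a,b)\to(-a,-b)$ send $\phi$ to $-\phi$ and
$\phi+\pi$. So it suffices to study the arc $a,b>0$, on which $\phi$ equals
\begin{equation}
\psi=\int_0^1\frac J\rho\,dX
=\int_0^\infty\frac{ab\,dt}{(a^2+t^2)\sqrt{t^4+2(1-2m)K^2t^2+K^4}}.
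\label{psi}
\end{equation}
As $m$ increases, the arc runs from $b=0$, where $\psi=0$, to $a=0$, where
$\psi\to\pi/2$.

First we relate turning points of $\phi$ to degeneracy. Write
$F(\lambda/3+w)=w^3-c_2w-c_3$. Then $\rho=\lambda/3+\wp(Z)$, where $Z=X_0-X$
and $\wp$ is the Weierstrass function with invariants $4c_2$ and $4c_3$. Hence
$A=e^{i\phi}Z^{-1}(1+O(Z^2))$, analytically in the data, and a variation of
$(a,b)$ produces
\[
\delta A=-A'\,\delta X_0+iA\,\delta\phi+O(Z).
\]
These variations are the solutions of $\mathcal MB=0$ with $B(-X)=\bar B(X)$.
The solutions of opposite parity are spanned by $iA$ and $A'$, and are
unbounded unless zero. So \emph{$A$ is degenerate exactly where $\phi$ is
stationary on $\Gamma_\lambda$}. Also, the quadratic form of $\mathcal M$ is at
least $\int(|B'|^2+(2a^2-\lambda)|B|^2)$. Thus $A$ is stable when
$2a^2\ge\lambda$, and in particular when $b=0$. The lowest eigenvalue varies
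continuously, by Hardy's inequality, so stability persists up to the first
stationary point.

Next we differentiate $\psi$ along the arc. By (\ref{GL}),
\[
\delta\int_0^X(|A'|^2-\lambda\rho+\rho^2)=2\Re(\bar A'\delta A)
=\frac{\rho'\delta\rho}{2\rho}+2J\,\delta\arg A.
\]
The integrand is $H-2\lambda\rho+2\rho^2=\frac13(H-2\lambda\rho+\rho'')$. We
have $\delta\rho=O(Z^2)$ and $H=\lambda^2/3-c_2$. Also
$\int_0^1\delta\rho=-\delta\eta$, where $\eta=\zeta(1)$ and $\zeta$ is the
Weierstrass zeta function. Letting $X\to1$ gives
\begin{equation}
6J\,\delta\psi=2\lambda\,\delta\eta-\delta c_2.
\label{dpsi}
\end{equation}

We use some classical facts about $\wp$~\cite{AS}. It has periods $2$ and
$2\tau$ and depends only on $m$, with
\[
e_1:=\wp(1)=\tfrac23(1-2m)K^2,\qquad \eta=-e_1-K(K-2E).
\]
The number $q=e^{2\pi i\tau}$ is real and smooth in $m$. It has the sign of the
discriminant of $F$, which is that of $-m$. Since $e_1$ is analytic in $q$ and
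$de_1/dm\ne0$, we have $dq/dm<0$. Furthermore
\begin{equation}
\eta=\frac{\pi^2}{12}\Big(1-24\sum_{k\ge1}\frac{kq^k}{1-q^k}\Big),\qquad
c_2=\frac{\pi^4}{48}\Big(1+240\sum_{k\ge1}\frac{k^3q^k}{1-q^k}\Big).
\label{Eis}
\end{equation}
Let a dot denote $3\pi^2q\,d/dq$, which for $m>0$ is a positive multiple of
$d/dm$. Ramanujan's differential equations~\cite{Ra} read
\[
\dot\eta=3\eta^2-c_2,\qquad \dot c_2=12\eta c_2-18c_3,\qquad
\dot c_3=18\eta c_3-4c_2^2.
\]
Put $\hat\rho=\lambda/3-\eta=a^2+K(K-2E)$, and
\[
\xi=F'(\hat\rho)=3\eta^2-c_2,\qquad \chi=F(\hat\rho)=-\eta^3+c_2\eta-c_3.
\]
These two functions depend only on $m$. Ramanujan's equations and (\ref{dpsi})
become
\begin{gather}
\dot\eta=\xi,\qquad\dot\xi=-18\chi,\qquad\dot\chi=3\xi^2+36\eta\chi,
\label{Ram}\\
N:=J\dot\psi=\hat\rho\xi-3\chi=\lambda\hat\rho^2-2H\hat\rho+3J^2.
\label{N}
\end{gather}

Let $m_*\approx0.8261$ be the unique zero of the increasing function $K-2E$.
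For $0<m<1$ the only real root of $F$ is $a^2$, so $\chi$ has the sign of
$m-m_*$. Since $\xi=0$ at $m=0$, (\ref{Ram}) shows that $\xi$ increases until
$m_*$ and decreases afterwards. Hence $\{m>0:\xi>0\}$ is an interval
$(0,m_\infty)$ with $m_\infty>m_*$, and $\eta>\pi^2/12$ on it. We have
$m_\infty<1$, because $\eta\to-\infty$ as $m\to1$. (This critical point of
$\eta$ is known; see~\cite{CL}.)

Now suppose that $\psi$ is stationary at an interior point of the arc. Then $A$
is degenerate, so $\lambda>2a^2$ and therefore $H>0$. If $q\ge0$, (\ref{dpsi})
and (\ref{Eis}) would give $d\psi/dq<0$. So $m>0$ and $N=0$. The last form
of~(\ref{N}) forces $\hat\rho>0$, and then $3\chi=\hat\rho\xi$ shows that
$\chi$ and $\xi$ have the same sign. But $\chi\le0$ implies $\xi>0$. Both are
therefore positive, which means that $m_*<m<m_\infty$. Finally, by (\ref{Ram}),
\[
\dot N=-10\xi^2-18(\hat\rho+6\eta)\chi<0.
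\]
Every interior stationary point is thus a nondegenerate maximum, and there is
at most one.

At the end $a=0$ of the arc, $\lambda=2(2m-1)K^2$. This end has $m=m_*$ when
$\lambda$ equals
\begin{equation}
\lambda_*=2(2m_*-1)K(m_*)^2\approx7.027.
\label{lstar}
\end{equation}
For $\lambda>0$, (\ref{N}) reduces at this end to
\[
N=2K^4(2E-K)\big(K-(2m-1)(K-2E)\big),
\]
which has the sign of $\lambda_*-\lambda$. Since $a^2=\lambda/3+e_1$, we have
$d\phi/da=2N/(b\dot e_1)$ there. So the end is degenerate only for
$\lambda=\lambda_*$.

It follows that for $\lambda\le\lambda_*$ the phase $\psi$ rises monotonically
from $0$ to $\pi/2$, and (\ref{GL}) has one solution for each $\phi$. For
$\lambda>\lambda_*$ it rises, through stable solutions, to a single maximum
\begin{equation}
\Phi(\lambda):=\max\psi>\pi/2,
\label{Phi}
\end{equation}
and then falls to $\pi/2$. On the whole of $\Gamma_\lambda$, the rising parts
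cover $(-\Phi,\Phi)$ and its translate by $\pi$. The falling parts cover
$(\pi-\Phi,\Phi)$ and its translate by~$\pi$.

The function $\Phi$ is smooth. It tends to $\Phi(\lambda_*):=\pi/2$ as
$\lambda\downarrow\lambda_*$, since the maximum has $m>m_*$ and is pushed to
$a=0$. To see that it increases, vary $\lambda$ at fixed $m$ in
$A''=(2\wp-\lambda/3)A$. Then $\delta\rho=\delta\lambda/3$, and
\[
\tfrac13\delta\lambda\int_0^X\rho=\Re(\bar A'\delta A-\bar A\,\delta A')
=\frac{\rho'\delta\rho}{2\rho}+2J\,\delta\arg A.
\]
As $X\to1$ this gives $\partial\psi/\partial\lambda=\hat\rho/6J$, which is
positive at the maximum. For large $\lambda$ the maximum stays in
$[m_*,m_\infty]$, where $J^2=-F(0)\sim(\lambda/3)^3$. Dominated convergence
in the first integral of (\ref{psi}) then gives $\Phi\sim\sqrt{\lambda/3}$.

Degenerate envelopes thus occur only on the closed set
\[
\Sigma=\{(\lambda,\phi):\ \lambda\ge\lambda_*,\
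\phi\equiv\pm\Phi(\lambda)\ (\mathrm{mod}\ \pi)\},
\]
which consists of fold curves meeting in pairs at $\lambda=\lambda_*$. Define
\begin{equation}
n(\lambda,\phi)=
\begin{cases}1,&\lambda\le\lambda_*,\\
\#\{j\in\mathbb Z:|\phi-j\pi|<\Phi(\lambda)\},&\lambda>\lambda_*.\end{cases}
\label{n}
\end{equation}
Off $\Sigma$, problem (\ref{GL}) has $n$ stable solutions on the rising parts
and $n-1$ nondegenerate ones on the falling parts.

We now return to (\ref{SH}). Let $\ell\to\infty$, with $(\lambda,\phi)$ tending
to a point outside $\Sigma$. By section~4, every steady state is eventually
close to one of these $2n-1$ envelopes, and at most one is close to each. It is
odd, because its reflection has the same limiting envelope.

Each of the $n$ stable envelopes is realised. Join it along $\Gamma_\lambda$ to
$b=0$, and then along $b=0$ to $\lambda=0$. This is a compact path of
nondegenerate envelopes. Its parameters can be followed, up to $o(1)$, by
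varying $\mu$ and changing $L$ by a bounded amount. Take a thin tube around the
path, in the supremum norm on $|X|\le\frac12$. For large $\ell$, section~4
shows that no steady state has its envelope on the boundary of the tube, and
that those inside are nondegenerate. By compactness and the implicit function
theorem, their number is constant along the path. At $\lambda=0$ a steady state
exists and (\ref{GL}) has only one solution, so this number is positive.

These $n$ states are stable, so each has index $+1$. The total degree is one,
and there are at most $n-1$ other states, each of index $\pm1$. All $n-1$ must
therefore exist and have index $-1$, which implies a positive real growth rate.
This completes the proof of our main result.

\begin{quote}\itshape
Let $\lambda=\mu L^2/16$ and $\phi=-L/2-\theta$ (mod $2\pi$), and let
$\mathcal C$ be a compact set disjoint from $\Sigma$. If $L$ is large enough and
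$(\lambda,\phi)\in\mathcal C$, then (\ref{SH}) has exactly
$2n(\lambda,\phi)-1$ steady states. All are odd; $n$ are stable and $n-1$ are
unstable. They correspond one to one with the solutions of~(\ref{GL}), and
uniformly on $\mathcal C$
\begin{equation}
U_x(0)=\frac{12\sqrt{2/7}\;a+o(1)}{L},
\label{centre}
\end{equation}
where $a=A(0)$ is determined by (\ref{curve}), (\ref{psi}) and the symmetries
of $\Gamma_\lambda$.
\end{quote}

In particular, let $\mu_1(L)$ be the infimum of the values of $\mu$ at which
there is more than one steady state. Section~3 covers $\mu\le0$, and (\ref{n})
then gives
\begin{gather}
L^2\mu_1(L)=16\,\Phi^{-1}\big(\pi-\operatorname{dist}(L/2+\theta,\pi\mathbb Z)
\big)+o(1),\label{mu1}\\
\liminf_{L\to\infty}L^2\mu_1(L)=16\lambda_*\approx112.4,\qquad
\limsup_{L\to\infty}L^2\mu_1(L)=16\,\Phi^{-1}(\pi).\nonumber
\end{gather}

\section{Conclusion}

The $O(L^{-2})$ scale of onset found in~\cite{RC} survives in the nonlinear
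model, but the linear solution does not describe what happens on that scale. At
$\mu=0$ it has $U_x(0)=-h\cos(L/2)+o(1)$, whereas the true value
(\ref{centre}) is $O(L^{-1})$. At $\lambda=\pi^2/4$, where it diverges, the
true steady state is unique and stable. The reason is the tail (\ref{tail}) of
the wall mode, whose size is fixed by the nonlinearity. The interior feels the
forcing only through the phase $\theta$, which acts as a change of length.

There are also two kinds of additional steady state. Anomalous modes differ
from the normal state at the walls, and (\ref{noanom}) proves that they stay a
fixed distance from onset. States with normal end cells but a different number
of cells in the interior appear much earlier, at the value (\ref{mu1}). The
meeting of fold curves at $\lambda_*$ is the counterpart, for a long and
strongly forced domain, of Benjamin's cusp.

The analysis bears on the question of wavenumber selection raised
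in~\cite{RC}. A stable envelope shifts the mean wavenumber by $\psi/\ell$, and
$\psi$ is constant along its branch at fixed $L$. For $\phi\not\equiv\pi/2$
(mod~$\pi$), the branch present below onset has $|\psi|<\pi/2$, the smallest
shift compatible with the two walls. As $\lambda$ grows, the other stable
branches fill the range $|\psi|/\ell<\Phi/\ell\sim\sqrt{\mu/12}$, which is the
Eckhaus band.

Several things have not been proved. We have no explicit values for $\mu_0$,
$L_0$ or $\theta$, and the count omits a shrinking neighbourhood of $\Sigma$.
The results also concern the model, not the Navier--Stokes equations. Problem
(\ref{GL}) contains no constants particular to the model, so we expect
$\lambda_*$ and $\Phi$ to apply to the fluid problem. The main obstacle to a
proof is to find a substitute for (\ref{key}) in the Ekman layers.

\begin{thebibliography}{99}
\bibitem{Ta} G.I. Taylor, Phil. Trans. R. Soc. A 223 (1923) 289.
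\bibitem{Be} T.B. Benjamin, Bifurcation phenomena in steady flows of a viscous
fluid I, II, Proc. R. Soc. A 359 (1978) 1, 27.
\bibitem{Sc} D.G. Schaeffer, Qualitative analysis of a model for boundary
effects in the Taylor problem, Math. Proc. Camb. Phil. Soc. 87 (1980) 307.
\bibitem{Ha} P. Hall, Centrifugal instabilities of circumferential flows in
finite cylinders, Proc. R. Soc. A 372 (1980) 317; 384 (1982) 359.
\bibitem{BM} T.B. Benjamin, T. Mullin, Anomalous modes in the Taylor
experiment, Proc. R. Soc. A 377 (1981) 221.
\bibitem{RC} A.M. Rucklidge, A.R. Champneys, Boundary effects and the onset of
Taylor vortices, Physica D 191 (2004) 282; arXiv:nlin/0308029.
\bibitem{MS} D. Morrissey, A. Scheel, Characterizing the effect of boundary
conditions on striped phases, SIAM J. Appl. Dyn. Syst. 14 (2015) 1387.
\bibitem{SW} A. Scheel, J. Weinburd, Wavenumber selection via spatial parameter
jump, arXiv:1709.09653.
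\bibitem{DEFS} J. Daniels, S. Eskin, T. Fahrendholz, A. Scheel, Selection of
marginally stable patterns by boundary conditions, arXiv:2610.15201.
\bibitem{StW} K. Stewartson, M. Weinstein, Marginal convection in a large rigid
box, Phys. Fluids 22 (1979) 1421.
\bibitem{PR} G. Pfister, I. Rehberg, Space-dependent order parameter in circular
Couette flow transitions, Phys. Lett. A 83 (1981) 19.
\bibitem{GD} R. Graham, J.A. Domaradzki, Local amplitude equation of Taylor
vortices and its boundary condition, Phys. Rev. A 26 (1982) 1572.
\bibitem{CDHS} M.C. Cross, P.G. Daniels, P.C. Hohenberg, E.D. Siggia,
Phase-winding solutions in a finite container above the convective threshold,
J. Fluid Mech. 127 (1983) 155.
\bibitem{Za} S. Zaleski, Cellular patterns with boundary forcing, J. Fluid
Mech. 149 (1984) 101.
\bibitem{HKR} P.C. Hohenberg, L. Kramer, H. Riecke, Effects of boundaries on
one-dimensional reaction-diffusion equations near threshold, Physica D 15
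(1985) 402.
\bibitem{KO} J.B. Keller, Comm. Pure Appl. Math. 10 (1957) 503; R. Osserman,
Pacific J. Math. 7 (1957) 1641.
\bibitem{IP} G. Iooss, M.C. P\'erou\`eme, Perturbed homoclinic solutions in
reversible 1:1 resonance vector fields, J. Differential Equations 102 (1993) 62.
\bibitem{AS} M. Abramowitz, I.A. Stegun, Handbook of Mathematical Functions,
chapter~18; NIST Digital Library of Mathematical Functions, chapter~23.
\bibitem{Ra} S. Ramanujan, On certain arithmetical functions, Trans. Camb.
Phil. Soc. 22 (1916) 159.
\bibitem{CL} Z. Chen, C.-S. Lin, Critical points of the classical Eisenstein
series of weight two, J. Differential Geom. 113 (2019) 189.
\end{thebibliography}

\end{document}
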